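\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}
\def\LR{{\rm LR}}\def\lr{{\mathcal{LR}}}
\def\Li{{\mathcal L}}\def\Face{{\mathcal F}}
\def\Ho{{\rm H}}\def\Pic{\operatorname{Pic}}
\def\quot{/\hspace{-.5ex}/}
\def\ul{{\underline\lambda}}\def\um{{\underline\mu}}\def\uw{{\underline w}}
\def\fg{{\mathfrak g}}\def\fb{{\mathfrak b}}\def\fu{{\mathfrak u}}
\def\fn{{\mathfrak n}}\def\fs{{\mathfrak s}}\def\fl{{\mathfrak l}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{Cohomological components and the eigencone:\\
a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simply connected complex semisimple group. The main theorem of
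Ressayre's preprint {\it Eigencones and the PRV conjecture} identifies three
classes of components of tensor products of irreducible $G$-modules: the PRV
components of stable multiplicity one, the cohomological components, and those
on a minimal regular face of the eigencone. We show that this statement is
false: for ${\rm Spin}_{10}$, the first class is strictly larger than the other
two. We give a short uniform proof of a corrected statement. The last two
classes always coincide, and a convexity condition cuts them out of the first.
All three coincide if one weight is strictly dominant, and in types $A$, $B$,
$C$ and $G_2$. The main step is a one-page proof of the theorem of Francone and
Ressayre that the structure coefficients of the Belkale-Kumar product on
$\Ho^*(G/B,\ZZ)$ are zero or one.
\end{abstract}

\section{Introduction}

Let $G$ be a simply connected complex semisimple group of rank $r$, and let
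$T\subset B$ be a maximal torus and a Borel subgroup. We write $X(T)$ for the
weight lattice, $\Phi\supset\Phi^+$ for the roots and the positive roots, $W$
for the Weyl group, $w_0$ for its longest element and $(\,,)$ for the Killing
form. Let $V_\lambda$ be the irreducible module of highest weight $\lambda$.
For a triple $\ul=(\lambda_1,\lambda_2,\lambda_3)$ of dominant weights, put
$V_\ul=V_{\lambda_1}\otimes V_{\lambda_2}\otimes V_{\lambda_3}$. The triples
with $V_\ul^G\neq0$ form a semigroup $\LR(G)$. This paper compares three kinds
of points of $\LR(G)$.

\bigskip
{\bf PRV points.}
A {\it PRV triple} for $\ul$ is a triple $x=(x_1,x_2,x_3)$ with
$x_i\in W\lambda_i$ and $x_1+x_2+x_3=0$. If there is one, then
$\ul\in\LR(G)$: this is the PRV theorem of Kumar \cite{Ku} and Mathieu
\cite{Ma}. One says that $\ul$ has {\it stable multiplicity one} if
$\dim V_{k\ul}^G=1$ for all $k\geq1$. The first condition to be compared is
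\begin{center}
(P)\quad $\ul$ has a PRV triple and has stable multiplicity one.
\end{center}
To a PRV triple we attach the set of roots
$$
S(x)=\{\alpha\in\Phi\;:\;(\alpha,x_i)>0\text{ for two indices }i\}.
$$

\bigskip
{\bf Cohomological points.}
Let $\Li_\lambda=G\times_B\CC_{-\lambda}$, let $\rho$ be half the sum of the
positive roots, and put $w\cdot\lambda=w(\lambda+\rho)-\rho$ and
$\lambda^*=-w_0\lambda$. For $\lambda$ dominant,
$\Ho^{l(w)}(G/B,\Li_{w\cdot\lambda})\simeq V_\lambda^*$. Following Dimitrov
and Roth \cite{DR1,DR2}, call $\ul$ {\it cohomological} if there are
$u,v,w\in W$, with $l(u)+l(v)=l(w)$ and
$u\cdot\lambda_1+v\cdot\lambda_2=w\cdot\lambda_3^*$, for which the cup product
\begin{equation}\label{eq:cup}
\Ho^{l(u)}(G/B,\Li_{u\cdot\lambda_1})\otimes
\Ho^{l(v)}(G/B,\Li_{v\cdot\lambda_2})\longrightarrow
\Ho^{l(w)}(G/B,\Li_{w\cdot\lambda_3^*})
\end{equation}
does not vanish.

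\bigskip
{\bf Regularly extremal points.}
The eigencone $\lr(G)$ is the polyhedral cone generated by $\LR(G)$ in
$X(T)_\QQ^3$. A face is {\it regular} if it contains a triple of strictly
dominant weights. The points of $\LR(G)$ lying on a regular face of dimension
$2r$ are called {\it regularly extremal}.

\bigskip
{\bf The main results.}
Theorem~1 of \cite{R1}, conjectured in \cite{DR1}, asserts that (P), being
cohomological and being regularly extremal are equivalent. {\it It cannot be
proved as stated, because {\rm(P)} does not imply the other two conditions.}
We prove all the remaining implications, together with a replacement for (P).

Let $\Phi_w=\Phi^+\cap w^{-1}(-\Phi^+)$. We call $\uw=(w_1,w_2,w_3)\in W^3$ a
{\it partition} if $\Phi^+=\Phi_{w_1}\sqcup\Phi_{w_2}\sqcup\Phi_{w_3}$, and we
then consider the $2r$-dimensional space
$$
E_\uw=\{\ul\in X(T)^3_\QQ\;:\;
w_1^{-1}\lambda_1+w_2^{-1}\lambda_2+w_3^{-1}\lambda_3=0\}.
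$$

\begin{theo}\label{th:main}
For a triple $\ul$ of dominant weights, these conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $\ul$ has a PRV triple $x$ such that $S(x)$ lies in an open
half-space;
\item[\rm(ii)] $\ul$ is cohomological;
\item[\rm(iii)] $\ul$ is regularly extremal;
\item[\rm(iv)] $\ul\in E_\uw$ for some partition $\uw$.
\end{enumerate}
They imply {\rm(P)}.
\end{theo}

\begin{theo}\label{th:P}
\begin{enumerate}
\item[\rm(a)] Suppose that some $\lambda_i$ is strictly dominant, or that every
simple factor of $G$ has type $A$, $B$, $C$ or $G_2$. Then {\rm(P)} is
equivalent to {\rm(i)--(iv)}.
\item[\rm(b)] For $G={\rm Spin}_{10}$, in Bourbaki's numbering, the triple
$$
\ul=(3\omega_5,\ 2\omega_1+2\omega_4,\ \omega_2+\omega_3+\omega_5)
$$
satisfies {\rm(P)} and none of {\rm(i)--(iv)}. Such triples exist whenever $G$
has a factor of type $D_n$ with $n\geq5$, $E_6$, $E_7$ or $E_8$.
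\end{enumerate}
\end{theo}

In types $D_4$ and $F_4$, we do not decide whether (P) implies (i) when no
$\lambda_i$ is strictly dominant.

Dimitrov and Roth \cite{DR2} proved that (ii) and (iv) are equivalent and imply
(P). Assertion (a) is also due to them \cite{DR2,DR3}, apart from
condition~(iii). They state it in type $D$ too, where our example contradicts
it. The equivalence of (ii) and (iii) was established by Francone and Ressayre
\cite{FR}, using the description of the regular faces in \cite{R2} and
Theorem~\ref{th:bk} below. None of these results is assumed here.

\bigskip
{\bf The Belkale-Kumar product.}
Let $\sigma_w\in\Ho^*(G/B,\ZZ)$ be the class of $\overline{BwB/B}$. The hard
implication in Theorem~\ref{th:main} is (iv)$\Rightarrow$(iii). It comes from
the next statement, which says that the nonzero structure coefficients of the
product of \cite{BK} on $G/B$ equal one.

\begin{theo}[Francone-Ressayre]\label{th:bk}
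If $\uw$ is a partition, then
$\sigma_{w_0w_1}\cdot\sigma_{w_0w_2}\cdot\sigma_{w_0w_3}=\sigma_e$.
\end{theo}

The argument given for this in \cite[Section~3]{R1} treats an \'etale map as a
covering without proving that it is finite over its image. The proof in
\cite{FR} shows that each component of a ramification divisor is contracted.
It requires a study of block determinants and a combinatorial theorem which
rests on the theory of quotient root systems \cite{DGOPW}.

Our proof is numerical. Belkale and Kumar expressed the intersection number as
a quotient of two products over roots; we rederive their formula by a change of
variables. Partitions come in families of four, and the product of the four
quotients is visibly $1$. As they are positive integers, each of them is $1$.
To our knowledge, this argument and Theorem~\ref{th:P}(b) are new. The sources
of the other ideas are indicated where they are used.

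\section{GIT cones}

\subsection{Notation and classical results}

Let $X=(G/B)^3$. Then $\Pic X=X(T)^3$, and $\Ho^0(X,\Li_\ul)$ is $V_\ul^*$ if
$\ul$ is dominant and zero otherwise. Let $B^-$ be the Borel subgroup opposite
to $B$, and let $U$ and $U^-$ be the unipotent radicals. Gothic letters denote
Lie algebras. Fix a maximal compact subgroup $K$ in which $K\cap T$ is a
maximal torus, and represent the elements of $W$ in $K$. The Killing form
defines a $K$-invariant Hermitian product on $\fg$; let $e_\alpha$ be root
vectors of norm one. This product determines Haar measures on the unipotent
subgroups, and $K$-invariant measures on $G/B$ and $G/B^-$.

Besides the PRV theorem, we use four classical results.

\medskip
{\it Luna's slice theorem} \cite{Luna}. If $Gz$ is a closed orbit in a smooth
irreducible affine $G$-variety $Z$, and $N=T_zZ/T_z(Gz)$, then
$\dim Z\quot G=\dim N\quot G_z^\circ$.

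\medskip
{\it The Kempf-Ness criterion} \cite{KN}. Let a reductive group $L$ act
linearly on a Hermitian space, with a maximal compact subgroup acting
unitarily. If $y\perp\fl y$, then the orbit $Ly$ is closed.

\medskip
{\it Kostant's theorem} \cite[Theorem~5.14]{Ko}, in its Dolbeault form (see
\cite[Section~1.2]{Ts}). Regard $(0,q)$-forms on $G/B=K/(K\cap T)$ with values
in a homogeneous line bundle as functions $K\to\bigwedge^q\fu^*$. Let
$v\in V_\lambda$ be a nonzero vector of weight $w^{-1}\lambda$, and put
$\xi_w=\bigwedge_{\alpha\in\Phi_w}e_\alpha^*$. The forms
\begin{equation}\label{eq:kostant}
k\longmapsto\varphi(kv)\,\xi_w\qquad(\varphi\in V_\lambda^*)
\end{equation}
are closed and represent all classes in
$\Ho^{l(w)}(G/B,\Li_{w^{-1}\cdot\lambda})$.

\medskip
{\it The Gindikin-Karpelevich formula} \cite{GK}, \cite[Ch.~IV, \S6]{He}. If
$v_\rho\in V_\rho$ is a highest weight vector of norm one for a $K$-invariant
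Hermitian norm, then
\begin{equation}\label{eq:GK}
\int_{U^-\cap wU^-w^{-1}}\|nv_\rho\|^{-4}\,dn=
\prod_{\alpha\in\Phi^+\cap w\Phi^+}\frac{\pi}{(\alpha,\rho)}.
\end{equation}
With our measures, the factor of $\alpha$ is the rank one integral
$\int_\CC\bigl(1+\frac{(\alpha,\alpha)}{2}|t|^2\bigr)^{-1-\langle\rho,\alpha^\vee\rangle}dt$.

\subsection{The incidence map}

Fix a partition $\uw$. Put
$$
z_i=w_i^{-1}B/B,\qquad U_i=U^-\cap w_i^{-1}U^-w_i,\qquad
\fn_i=\bigoplus_{\alpha\in\Phi_{w_i}}\fg_\alpha.
$$
Then $T_{z_i}(G/B)=\fg/w_i^{-1}\fb\simeq\fn_i\oplus\fu_i$ and
$\fn_1\oplus\fn_2\oplus\fn_3=\fu$. The cell
$C=\prod_iB^-z_i\simeq\prod_iU_i$ is an affine space. As in \cite{BK,R1,FR},
consider
$$
\eta\;:\;Y=G\times_{B^-}C\longrightarrow X,\qquad[g:p]\longmapsto gp.
$$
Let $y=[e:(n_iz_i)_i]$ with $n_i\in U_i$. Identify $T_yY$ with
$\fu\oplus\bigoplus_i\fu_i$ by the chart
$(\xi,(\zeta_i)_i)\mapsto[\exp\xi:(n_i\exp(\zeta_i)z_i)_i]$. Identify
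$T_{\eta(y)}X$ with $\bigoplus_i(\fn_i\oplus\fu_i)$, which is the same space,
by translation by $(n_i)_i$.

\begin{lemma}\label{lem:jac}
With these identifications, $\det T_y\eta=1$. In particular, $\eta$ is \'etale.
\end{lemma}

\begin{proof}
The $i$th component of $T_y\eta$ is ${\rm Ad}(n_i^{-1})\xi+\zeta_i$ modulo
$w_i^{-1}\fb$. So $T_y\eta$ is the identity on $\bigoplus_i\fu_i$. Since
$n_i\in U^-$, the induced endomorphism of the quotient $\fu$ sends $e_\alpha$
to $e_\alpha$ plus root vectors of smaller height. The last assertion follows
by $G$-equivariance.
\end{proof}

\begin{lemma}\label{lem:face}
The set $\Face_\uw=\lr(G)\cap E_\uw$ is a face of $\lr(G)$. Moreover, let
$\ul\in E_\uw$ be a triple of dominant weights and let
$v=v_1\otimes v_2\otimes v_3\in V_\ul$, with $v_i\neq0$ of weight
$w_i^{-1}\lambda_i$. Then no nonzero invariant linear form on $V_\ul$ vanishes
at $v$.
\end{lemma}

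\begin{proof}
Take any $\ul\in\LR(G)$, define $v$ in the same way, and let $f\neq0$ be an
invariant linear form. Since $GC$ is dense in $X$, we have $f(v')\neq0$ for
some $v'\in(U^-)^3v$. Now $v'-v$ is a sum of vectors of weights lower than the
weight $\chi=\sum_iw_i^{-1}\lambda_i$ of $v$, and $f$ kills every vector of
nonzero weight. So $\chi$ is a sum of positive roots, and $f(v)=f(v')\neq0$ if
$\chi=0$. In particular, the linear form $\ul\mapsto(\chi,\rho)$ is nonnegative
on $\lr(G)$ and vanishes there exactly on $\Face_\uw$.
\end{proof}

\subsection{PRV points in $\LR(G)$}

The two lemmas below follow the approach of \cite{DR2}. Let $x$ be a PRV triple
for $\ul$. Let $\Phi^0(x)$ be the set of roots orthogonal to all the $x_i$, and
let $L\supset T$ be the Levi subgroup with these roots. It acts on
$$
\fs=\bigoplus_{\alpha\in S(x)}\fg_\alpha.
$$

\begin{lemma}\label{lem:slice}
The triple $\ul$ has stable multiplicity one if and only if $\CC[\fs]^L=\CC$.
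In that case, every PRV triple for $\ul$ is conjugate to $x$ under the diagonal
action of $W$.
\end{lemma}

\begin{proof}
Let $v=v_1\otimes v_2\otimes v_3$, with $v_i\neq0$ of weight $x_i$. Let
$z=[v]\in\PP(V_\ul)$ and $\overline X=G^3z$. This is a product of flag
varieties, and $\Ho^0(\overline X,{\mathcal O}(k))=V_{k\ul}^*$. By the PRV
theorem, $V_{k\ul}^G\neq0$ for all $k$. So stable multiplicity one means that
$\overline X^{\rm ss}\quot G={\rm Proj}\bigoplus_k(V_{k\ul}^*)^G$ is a point.

Since $T$ fixes $v$, the orbit $Bv=Uv$ is closed in $V_\ul$. Since $G/B$ is
complete, so is $Gv$. Hence $z$ is semistable and $Gz$ is closed in
$\overline X^{\rm ss}$. A root $\alpha$ occurs in $\fg_z$ exactly when the three
numbers $(\alpha,x_i)$ are nonnegative. Their sum is zero, so $G_z^\circ=L$.

The weight $-\alpha$ occurs in $T_z\overline X$ once for each $i$ with
$(\alpha,x_i)>0$. It occurs once in $T_z(Gz)=\fg/\fl$ if
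$\alpha\notin\Phi^0(x)$. The normal space to $Gz$ therefore has the character
of $\fs^*$, and is isomorphic to it as an $L$-module. Luna's theorem, applied
to the nonvanishing locus of an invariant section which is nonzero at $z$,
gives $\dim\overline X^{\rm ss}\quot G=\dim\fs^*\quot L$. The graded pieces of
$\CC[\fs]^L$ and $\CC[\fs^*]^L$ are dual to each other, so the first assertion
follows.

If the quotient is a point, then $Gz$ is the only closed orbit in
$\overline X^{\rm ss}$. Another PRV triple thus defines a $T$-fixed point $gz$.
The maximal tori $T$ and $g^{-1}Tg$ of $G_z$ are conjugate in $G_z$, so $g$ can
be chosen to normalize $T$.
\end{proof}

Looking at monomials, one sees that
\begin{equation}\label{eq:torus}
S(x)\text{ lies in an open half-space}\iff\CC[\fs]^T=\CC.
\end{equation}
Thus (P) and (i) differ only in that $L$ is replaced by $T$.

\begin{lemma}\label{lem:half}
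Conditions {\rm(i)} and {\rm(iv)} are equivalent.
\end{lemma}

\begin{proof}
Assume (iv) and put $x_i=w_i^{-1}\lambda_i$. A positive root $\alpha$ has
$(\alpha,x_i)\geq0$ for at least two indices, so $-\alpha\notin S(x)$. Hence
$S(x)\subset\Phi^+$.

Conversely, let $\zeta\in X(T)_\RR$ be positive on $S(x)$. The Weyl group of
$L$ preserves $S(x)$; averaging over it makes $\zeta$ orthogonal to
$\Phi^0(x)$. After adding a small general combination of the $x_i$, it is
orthogonal to no other root. Conjugating $x$ and $\zeta$ by $W$, we may assume
that $\zeta$ is dominant, so that $S(x)\subset\Phi^+$. For small $t>0$, put
$$
y_1=x_1+t\zeta-t^2\rho,\qquad y_2=x_2+t\zeta+t^2\rho,\qquad
y_3=x_3+t\zeta+t^2\rho.
$$
Each $\alpha\in\Phi^+$ is negative on one $y_i$ and positive on the other two.
This is clear if $\alpha\in\Phi^0(x)$. Otherwise $(\alpha,\zeta)>0$, and exactly
one $(\alpha,x_i)$ is negative, because their sum is zero and
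$-\alpha\notin S(x)$. So the elements $w_i$ for which $w_iy_i$ is dominant form
a partition. Letting $t\to0$ gives $w_ix_i=\lambda_i$.
\end{proof}

\subsection{Cohomological points in $\LR(G)$}

The next result is due to Dimitrov and Roth \cite[Theorem~I]{DR2}. The idea of
deducing it from Kostant's theorem is Tsanov's \cite{Ts}.

\begin{prop}\label{prop:coh}
Conditions {\rm(ii)} and {\rm(iv)} are equivalent.
\end{prop}

\begin{proof}
The canonical bundle of $G/B$ is $\Li_{-2\rho}$, and
$-2\rho-w\cdot\lambda_3^*=(ww_0)\cdot\lambda_3$. Apply Serre duality to the
target of \eqref{eq:cup}. We find that $\ul$ is cohomological if and only if,
for some $\uw\in W^3$ with
\begin{equation}\label{eq:serre}
\sum_il(w_i)=l(w_0)\quad\text{and}\quad\sum_iw_i^{-1}\cdot\lambda_i=-2\rho,
\end{equation}
the product of the three groups
$\Ho^{l(w_i)}(G/B,\Li_{w_i^{-1}\cdot\lambda_i})$ in
$\Ho^{l(w_0)}(G/B,\Li_{-2\rho})\simeq\CC$ is nonzero. The last isomorphism is
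integration. With $v$ as in Lemma~\ref{lem:face}, the product of three forms
\eqref{eq:kostant} is therefore cohomologous to
$$
(\varphi_1\otimes\varphi_2\otimes\varphi_3)\Bigl(\int_Kkv\,dk\Bigr)\;
\xi_{w_1}\wedge\xi_{w_2}\wedge\xi_{w_3}.
$$
The wedge product is nonzero exactly when $\uw$ is a partition. For a
partition, \eqref{eq:serre} is equivalent to $\ul\in E_\uw$, because
$\rho-w_i^{-1}\rho$ is the sum of the roots in $\Phi_{w_i}$. Hence (ii) implies
(iv). Under (iv), the PRV theorem and Lemma~\ref{lem:face} give an invariant
form $f$ with $f(v)\neq0$. Then $\int_Kkv\,dk\neq0$, and (ii) holds.
\end{proof}

\subsection{Regularly extremal points in $\LR(G)$}

The following is part of the description of the faces in \cite{R2}. It needs
only a standard argument of extension of invariant sections.

\begin{prop}\label{prop:ext}
Every regular face $\Face$ of dimension $2r$ is contained in $\Face_\uw$ for
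some partition $\uw$.
\end{prop}

\begin{proof}
Choose $\ul\in\LR(G)$ in the relative interior of $\Face$; its three weights
are strictly dominant. Let $Gp$ be a closed orbit in $X^{\rm ss}(\Li_\ul)$, and
let $f$ be an invariant section of a positive power of $\Li_\ul$ with
$f(p)\neq0$. The action of $G_p$ on the fibers at $p$ defines a homomorphism
from $X(T)^3$ to the character group of $G_p$.

Let $\um$ be in its kernel. Then $\Li_{\um}$ and $\Li_{-\um}$ have nonzero
invariant sections on $Gp$. By reductivity, these extend to invariant sections
on the affine variety $\{f\neq0\}$. After multiplication by a power of $f$,
they extend to $X$. Thus $n\ul\pm\um\in\LR(G)$ for some $n$. The sum of these
two points lies on the face $\Face$, so both do, and $\um$ is in the span of
$\Face$.

The kernel therefore has rank at most $2r$, and the character group of $G_p$
has rank at least $r$. So $G_p$ contains a maximal torus of $G$, and $Gp$ meets
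the finite set $X^T$. It follows that $X^{\rm ss}(\Li_\ul)\quot G$ is finite,
hence a point. Moreover $T$ acts trivially on the fiber of $\Li_\ul$ at a
semistable $T$-fixed point, which gives a PRV triple $x$. Thus $\ul$ satisfies
(P). Here $L=T$, so Lemma~\ref{lem:slice}, \eqref{eq:torus} and
Lemma~\ref{lem:half} give a partition $\uw$ with $\ul\in\Face_\uw$. Since
$\Face_\uw$ is a face, it contains $\Face$.
\end{proof}

\section{The Belkale-Kumar product for complete flag manifolds}

For a partition $\uw$, let $d(\uw)$ be the degree of $\eta$. By
Lemma~\ref{lem:jac}, it is a positive integer. Put $\rho_i=w_i^{-1}\rho$ and
$\Pi=\prod_{\alpha\in\Phi^+}(\alpha,\rho)$. Belkale and Kumar
\cite[Corollary~44]{BK} obtained the following formula from Lie algebra
cohomology. For the link between \eqref{eq:GK} and integrals over Schubert
cells, see also \cite{Lu}.

\begin{lemma}\label{lem:degree}
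We have
$\displaystyle d(\uw)\,\Pi=\prod_{i=1}^3\prod_{\alpha\in\Phi_{w_i}}|(\alpha,\rho_i)|$.
\end{lemma}

\begin{proof}
The real Jacobian of $g\in G$ at the base point of $G/B$ is $\|gv_\rho\|^{-4}$.
Indeed, $G=KB$, and $B$ acts on $\det(\fg/\fb)$ by $-2\rho$. By \eqref{eq:GK}
with $w=e$, the common volume of $G/B$ and $G/B^-$ is therefore
$M=\pi^{l(w_0)}/\Pi$. The Jacobian of $n\in U_i$ at $z_i$ is
$J_i(n)=\|w_inw_i^{-1}v_\rho\|^{-4}$, and \eqref{eq:GK} gives
$$
\int_{U_i}J_i(n)\,dn
=\prod_{\alpha\in\Phi^+\setminus\Phi_{w_i}}\frac{\pi}{(\alpha,\rho_i)}
=M\prod_{\alpha\in\Phi_{w_i}}\frac{|(\alpha,\rho_i)|}{\pi}.
$$

The pullback by $\eta$ of the volume form of $X$ is $K$-invariant and has total
mass $d(\uw)M^3$. By Lemma~\ref{lem:jac}, along the fiber $C$ of $Y\to G/B^-$,
it is the product of the volume form of the base and of
$\prod_iJ_i(n_i)\,dn_i$. Integration along the fibers gives
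$$
d(\uw)M^3=M\prod_i\int_{U_i}J_i(n)\,dn
=M^4\pi^{-l(w_0)}\prod_i\prod_{\alpha\in\Phi_{w_i}}|(\alpha,\rho_i)|.
$$
Since $M\pi^{-l(w_0)}=1/\Pi$, this is the formula.
\end{proof}

\begin{theo}\label{th:one}
For every partition $\uw$, we have $d(\uw)=1$.
\end{theo}

\begin{proof}
Put $\rho_4=-\rho$. The four vectors $\rho_1,\dots,\rho_4$ lie in $W\rho$, and
the partition condition says that
\begin{center}
{\it every root is negative on exactly two of $\rho_1,\rho_2,\rho_3,\rho_4$.}
\end{center}
For $i\neq j$, set
$$
\Psi_{ij}=\{\alpha\in\Phi\;:\;(\alpha,\rho_i)<0,\ (\alpha,\rho_j)<0\},\qquad
p_{ij}=\prod_{\alpha\in\Psi_{ij}}|(\alpha,\rho_i)|.
$$
For fixed $i$, the set of roots negative on $\rho_i$ is the disjoint union of
the three sets $\Psi_{ij}=\Psi_{ji}$. Hence
\begin{equation}\label{eq:rows}
\prod_{j\,:\,j\neq i}p_{ij}=\Pi.
\end{equation}
Now fix $j$, and choose $u\in W$ with $u\rho_j=-\rho$. For $i\neq j$, define
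$w'_i\in W$ by $(w'_i)^{-1}\rho=u\rho_i$. Then $\Phi_{w'_i}=u\Psi_{ij}$, so
these three elements form a partition. If $d_j$ is its degree,
Lemma~\ref{lem:degree} reads
\begin{equation}\label{eq:columns}
\prod_{i\,:\,i\neq j}p_{ij}=d_j\,\Pi.
\end{equation}
Computing the product of all the $p_{ij}$ from \eqref{eq:rows} and from
\eqref{eq:columns}, we get $d_1d_2d_3d_4=1$. The $d_j$ are positive integers,
and $d_4=d(\uw)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bk}]
The map $[g:p]\mapsto gw_0B/B$ identifies the fiber of $\eta$ over
$(g_iB/B)_i$ with $\bigcap_ig_iBw_iw_0B/B$. By Kleiman's transversality
theorem, $\prod_i\sigma_{w_iw_0}=d(\uw)\sigma_e=\sigma_e$. Apply this to
$(w_0w_iw_0)_i$, which is a partition because
$\Phi_{w_0w_iw_0}=-w_0\Phi_{w_i}$.
\end{proof}

\section{The main theorems}

We first determine the dimension of $\Face_\uw$, by a count of divisors similar
to one in \cite{FR}.

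\begin{lemma}\label{lem:dim}
For every partition $\uw$, the face $\Face_\uw$ is regular of dimension $2r$.
\end{lemma}

\begin{proof}
The map $\eta$ is \'etale and birational. So it is an isomorphism onto a
$G$-stable open set $\Omega\subset X$, which contains $z=(z_1,z_2,z_3)$. The
complement in $Y$ of the affine space $U\times C$ consists of $r$ prime
divisors, so $\Pic\Omega$ has rank at most $r$. Since $\Pic X$ has rank $3r$,
the classes of the prime divisors of $X$ contained in $X\setminus\Omega$
generate a group of rank at least $2r$.

Such a divisor is $G$-stable. As $G$ has no nontrivial character, it is the
divisor of an invariant section of some $\Li_\um$, and so $\um\in\LR(G)$. This
section is nonzero at the $T$-fixed point $z$, which forces $\um\in E_\uw$.
Therefore $\Face_\uw$ spans $E_\uw$.

Each of the three projections $E_\uw\to X(T)_\QQ$ is onto. So $\Face_\uw$ lies
in no wall of the dominant chamber of $X(T)^3_\QQ$, and its relative interior
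consists of strictly dominant triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Conditions (i), (ii) and (iv) are equivalent by Lemma~\ref{lem:half} and
Proposition~\ref{prop:coh}. Proposition~\ref{prop:ext} shows that (iii) implies
(iv). The converse follows from the PRV theorem and Lemma~\ref{lem:dim}.
Finally, (i) implies (P) by \eqref{eq:torus} and Lemma~\ref{lem:slice}, because
$T\subset L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:P}{\rm(a)}]
Let $x$ be a PRV triple with $\CC[\fs]^L=\CC$. We must show that $S(x)$ lies in
an open half-space. If $L=T$, this is \eqref{eq:torus}. That settles the case
of a strictly dominant $\lambda_i$.

For the other case we may assume that $G$ is simple. In type $G_2$, if
$L\neq T$, the $x_i$ are multiples $t_i\gamma$ of a single vector. Every
$\alpha\in S(x)$ then satisfies $t_1t_2t_3(\alpha,\gamma)<0$, as required.

In the usual coordinates, let ${\mathcal E}=\{\varepsilon_k\}$ in type $A$, and
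${\mathcal E}=\{\pm\varepsilon_k\}$ in types $B$ and $C$. Put
$a(\gamma)=((\gamma,x_i))_i\in\QQ^3$. For $p,q\in{\mathcal E}$, draw an arrow
$p\to q$ if $a(q-p)$ has two positive coordinates. Up to positive factors, the
vectors $q-p$ so obtained are the elements of $S(x)$. If there is no oriented
cycle, choose a function $h$ on $\mathcal E$ which increases strictly along
arrows. In type $A$ subtract its mean, and in types $B$ and $C$ replace it by
$h(p)-h(-p)$. It then extends to a linear form which is positive on $S(x)$.

It remains to exclude a cycle. Let $p_1\to\dots\to p_m\to p_1$ be a shortest
one. Arrows depend only on the values of $a$, so the $a(p_j)$ are distinct. For
the same reason, in types $B$ and $C$, we may arrange that $p_k=-p_j$ whenever
$a(p_k)=-a(p_j)$ and $k\neq j$. Let $R\subset S(x)$ be the set of roots given
by the arrows of the cycle. There is a relation
$\sum_{\alpha\in R}c_\alpha\alpha=0$ with all $c_\alpha>0$.

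No two elements of $R$ differ by a root in $\Phi^0(x)$. Indeed, by our choices,
such a root could only be a multiple of some $p_j$ with $a(p_j)=0$, in type $B$
or $C$. The elements of $R$ not orthogonal to $p_j$ are $p_j-p_{j-1}$ and
$p_{j+1}-p_j$. If these two differ by a multiple of $p_j$, then
$p_{j+1}=-p_{j-1}$, and the arrow $p_{j-1}\to p_{j+1}$ shortens the cycle. If
one of them differs by a multiple of $p_j$ from a third element of $R$, that
element is $-p_{j-1}$ or $p_{j+1}$. The cycle then contains
$p_{j-1}\to-p_{j-1}$ or $-p_{j+1}\to p_{j+1}$, which is impossible since it
passes through each vertex once.

Consequently $y=\sum_{\alpha\in R}\sqrt{c_\alpha}\,e_\alpha\in\fs$ is
orthogonal to $[\fl,y]$; this is the argument of Dadok and Kac \cite{DK}. By
the Kempf-Ness criterion, $Ly$ is a nonzero closed orbit. This contradicts
$\CC[\fs]^L=\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:P}{\rm(b)}]
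In type $D_5$ the roots are $\pm\varepsilon_j\pm\varepsilon_k$, and $W$ acts by
permutations and even numbers of sign changes. Rescale the form so that the
$\varepsilon_j$ are orthonormal. The given weights and a PRV triple for them
are
$$
\begin{array}{ll}
\lambda_1=\tfrac12(3,3,3,3,3),&x_1=\tfrac12(3,3,3,3,3),\\[2pt]
\lambda_2=(3,1,1,1,-1),&x_2=(1,1,-3,-1,-1),\\[2pt]
\lambda_3=\tfrac12(5,5,3,1,1),\qquad&x_3=\tfrac12(-5,-5,3,-1,-1).
\end{array}
$$
The roots $\varepsilon_j-\varepsilon_k$ are orthogonal to $x_1$, so none is in
$S(x)$. Up to sign, the other roots are listed below, with $j\in\{1,2\}$ and
$k\in\{4,5\}$:
$$
\begin{array}{c|ccccc}
\alpha&\varepsilon_1+\varepsilon_2&\varepsilon_j+\varepsilon_3&
\varepsilon_j+\varepsilon_k&\varepsilon_3+\varepsilon_k&
\varepsilon_4+\varepsilon_5\\\hline
(\alpha,x_1)&3&3&3&3&3\\
(\alpha,x_2)&2&-2&0&-4&-2\\
(\alpha,x_3)&-5&-1&-3&1&-1
\end{array}
$$
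Thus
$\Phi^0(x)=\{\pm(\varepsilon_1-\varepsilon_2),\pm(\varepsilon_4-\varepsilon_5)\}$
and
$$
S(x)=\{\varepsilon_1+\varepsilon_2,\ \
-\varepsilon_1-\varepsilon_3,\ -\varepsilon_2-\varepsilon_3,\ \
\varepsilon_3+\varepsilon_4,\ \varepsilon_3+\varepsilon_5,\ \
-\varepsilon_4-\varepsilon_5\}.
$$
Accordingly, $\fs=\CC\oplus\CC^2\oplus\CC^2\oplus\CC$. The two root subgroups
${\rm SL}_2$ of $L$ act trivially on the two lines. Each acts by the standard
representation on one plane and trivially on the other, so together they have a
dense orbit in $\CC^2\oplus\CC^2$. An $L$-invariant polynomial therefore
depends only on the coordinates of the two lines. Their weights are linearly
independent, so it is constant. By Lemma~\ref{lem:slice}, $\ul$ satisfies (P).

On the other hand, the six roots of $S(x)$ add up to zero, so $S(x)$ lies in no
open half-space. By Lemma~\ref{lem:slice}, every PRV triple for $\ul$ is
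conjugate to $x$. Hence (i) fails, and so do (ii), (iii) and (iv).

Now suppose that the Dynkin diagram of $G$ has a subdiagram of type $D_5$, with
root system $\Phi'$. Let $\zeta$ be the sum of the fundamental weights of the
other vertices. The vectors $4x_i$ lie in the root lattice of $\Phi'$. For a
large integer $t$, put
$$
x'=(4x_1+t\zeta,\ 4x_2+t\zeta,\ 4x_3-2t\zeta).
$$
Then $\Phi^0(x')=\Phi^0(x)$ and $S(x')=S(x)\sqcup(\Phi^+\setminus\Phi')$. The
weight $\zeta$ vanishes on $S(x)$ and is positive on the new roots, so a
$T$-invariant polynomial involves none of the new coordinates. The argument
above now applies to $x'$. The triple of dominant conjugates of the $x'_i$
satisfies (P) and none of (i)--(iv).
\end{proof}

\noindent{\bf Remark.}
The same example contradicts the type $D$ case of \cite[Theorem~II(b)]{DR2}.
The underlying assertion is part~(a) of the Main Theorem of \cite{DR3}: in type
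$D$, a sum of Kostant root spaces without nonconstant $L$-invariant polynomials
should lie in a parabolic subalgebra with Levi factor $\fl$. The
six-dimensional module $\fs$ above does not.

\end{document}
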